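\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\def\O{\mathcal{O}}
\def\Nm{\mathcal{N}}
\def\KR{K_{\mathbb{R}}}
\def\E{\mathbb{E}}
\def\P{\mathcal{P}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}
\def\p{\mathfrak{p}}
\def\e{\epsilon}
\def\1{\mathbf{1}}
\def\Tr{\operatorname{Tr}}
\def\vol{\operatorname{vol}}

\title[A structure theorem in short boxes]{A structure theorem for multiplicative functions in short boxes over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We localize the structure theorem for bounded multiplicative functions on the ring of integers of a number field. Consider boxes of side $N^{\theta}$, $2/3<\theta<1$, whose points have all their conjugates of size about $N$. On every such box the function is a sum of three terms: an approximately periodic function twisted by one archimedean character, a function with small Gowers norm of any prescribed order, and an explicit error caused by large prime factors. The error has norm at most $\log(1/\theta)+o(1)$, and this constant is optimal. Consequently, a decomposition without error holds on every box of side $H$ if and only if $\log H\sim\log N$. We also obtain such a decomposition on almost every box of side $N^{\theta}$, for any $\theta>0$.
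\end{abstract}

\maketitle

\section{Introduction}

\subsection{Structure theory in short boxes}
Let $K$ be a number field of degree $D$, with ring of integers $\O$ and absolute norm $\Nm$.

\begin{defn}[Multiplicative function]
We denote by $\mathcal M$ the set of functions $\chi\colon\O\to\mathbb C$ with $|\chi|\leq1$ and $\chi(mn)=\chi(m)\chi(n)$ whenever $\Nm m$ and $\Nm n$ are coprime.
\end{defn}

Frantzikinakis and Host \cite{FH} proved that for $K=\mathbb Q$ every $\chi\in\mathcal M$ is, on $[1,N]$, an approximately periodic function plus a function of small $U^s$ norm. Sun \cite{S1} proved the $U^3$ case for completely multiplicative functions on $\mathbb Z[i]$. He later treated the class $\mathcal M$ for all $K$ and all $s$ \cite{S2}. These theorems measure uniformity on a box whose side is comparable to its distance $N$ from the origin. They give no information on sub-boxes of side $N^{\theta}$ with $\theta<1$.

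Over $\mathbb Z$ there are two kinds of local results. The first concerns almost all intervals. Following \cite{MR}, Matom\"aki, Radziwi\l\l, Tao, Ter\"av\"ainen and Ziegler \cite{MRTTZ} showed that non-pretentious multiplicative functions are Gowers uniform on almost all intervals of length $N^{\theta}$. For linear phases, shorter intervals are reached in \cite{W2,Pi}. The second kind concerns all intervals, but special functions such as those of M\"obius and von Mangoldt \cite{MS,MSTT,MPPTW}. Over $\mathbb Z[i]$, Ku\'s \cite{Ku} has estimated mean values in almost all thin annular sectors, under non-pretentiousness and non-degeneracy hypotheses.

We prove a structure theorem that holds on \emph{every} box of side $H=N^{\theta}$, $\theta>2/3$, for every $K$, every $s$ and every $\chi\in\mathcal M$ (Theorem \ref{every}). The same structured part serves for all the boxes. The error term is the restriction of $\chi$ to the elements with a prime factor of norm greater than $H^D$. To our knowledge this is new even for $K=\mathbb Q$. On almost every box no error term is needed, and any $\theta>0$ is allowed (Theorem \ref{almost}). This second theorem contains the two-term decompositions of \cite{FH,S1,S2}, from which the three-term decompositions of those papers are derived by an energy increment.

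\subsection{The range of the structure theorem}
The error term in Theorem \ref{every} has norm at most $\log(1/\theta)+o(1)$, and Theorem \ref{sharp} shows that no choice of structured part improves this constant. We can therefore say exactly how far the structure theorem localizes (see Section 2 for the notation).

\begin{cor}\label{range}
Let $s\geq2$ and $1\leq H=H(N)\leq N$. The following are equivalent.

(a) For all $\kappa,\e>0$ there is $M$ such that, for all large $N$ and all $\chi\in\mathcal M$, some $M$-structured function $f$ satisfies $\|\chi-f\|_{U^s(B)}\leq\e$ on every box $B\subset N\Omega_\kappa$ of side $H$.

(b) $\log H/\log N\to1$.
\end{cor}

We do not determine the optimal constant for $\theta\leq2/3$. We also expect Theorem \ref{almost} to hold for all $H\to\infty$, but do not prove this.

\subsection{Outline and method of the paper}
Section 2 states the theorems, and Section 3 deduces the optimality results. Section 4 collects the number theoretic input. In Section 5 we show that a multiplicative function singles out essentially one archimedean character.

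We use neither nilsequences nor an inverse theorem. They are replaced in Section 6 by an algebra that contains the dual functions. Its main property is that each member has the same mean on most sublattices of any family with coprime indices (Lemma \ref{sub}).

Section 7 studies the operator $\Pi$ of multiplicative convolution with a function on the primes. If $g$ has no archimedean or periodic bias, we show by degree lowering that $\Pi^kg$ is locally uniform for large $k$. Lemma \ref{sub} makes $\Pi$ behave like a normal operator on the algebra, so we can descend from $\Pi^kg$ to $\Pi g$. In Section 8 we pass from almost all boxes to a single box $B$. If $|a|$ is well above $N/H$, then the dilates $B/a$ are well spread, and for $\theta>2/3$ almost every element of $B$ without a large prime factor has a divisor $a$ with $N/H<|a|<H$.

Several ideas are borrowed. The passage to larger scales is due to Walsh \cite{W1}, who lifts frequencies. Degree lowering was developed by Peluse and Prendiville \cite{PP}, and Lemma \ref{concat} is a concatenation theorem in the sense of Tao and Ziegler \cite{TZ}. Cylinder products come from communication complexity \cite{BNS}, and the proof of Lemma \ref{sub} is related to densification \cite{CFZ}. Lemma \ref{sieve}(ii) adapts an estimate of Tao and Ter\"av\"ainen \cite{TT}. We use the Tur\'an--Kubilius inequality in the manner of K\'atai \cite{Ka}. The window $N/H<|a|<H$ is the type II range of \cite{MS,MSTT}. That large primes obstruct results on all intervals was observed in \cite{MR}.

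\section{Precise statement of the main theorems}

Let $\KR=K\otimes\mathbb R$. We let $\sigma$ run over the archimedean places and put $|x|=\max_\sigma|\sigma x|$. Lebesgue measure is normalized so that $\O$ has covolume $1$, and $d^\times x=dx/\Nm x$. Sums over subsets of $\KR$ run over their points in $\O$, and $e(t)=e^{2\pi it}$. Fix an integral basis $\mathbf e_1,\dots,\mathbf e_D$ and set
\[
R_H=\Bigl\{\sum_j n_j\mathbf e_j\in\O\colon 1\leq n_j\leq H\Bigr\},\qquad
\Omega_\kappa=\{x\in\KR\colon\kappa\leq|\sigma x|\leq1/\kappa\text{ for all }\sigma\}.
\]
A \emph{box} of side $H$ is a set $x+R_H$ with $x\in\O$. For $\O=\mathbb Z[i]$ the set $N\Omega_\kappa$ is an annulus.

\begin{defn}[Gowers uniformity norms]
Put $\Delta_zf(n)=f(n)\overline{f(n+z)}$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\O^s$. For $f$ of finite support and a box $B$, define
\[
\|f\|_{s;H}^{2^s}=H^{-(s+1)D}\sum_{n\in\O}\sum_{h\in\O^s}\Delta_hf(n),\qquad
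\|f\|_{U^s(B)}=\frac{\|f\1_B\|_{s;H}}{\|\1_B\|_{s;H}}.
\]
The second quantity is independent of $H$ and makes sense for every $f$.
\end{defn}

\begin{defn}[Structured function]
A \emph{character} is a function on $\KR^\times$ of the form $\psi(x)=\prod_\sigma|\sigma x|^{it_\sigma}(\sigma x/|\sigma x|)^{k_\sigma}$, where $t_\sigma\in\mathbb R$, $k_\sigma\in\mathbb Z$, and $k_\sigma\in\{0,1\}$ at real places. Its \emph{size} is $\|\psi\|=\max_\sigma(|t_\sigma|+|k_\sigma|)$. Given $N$, a function is \emph{$M$-structured} if it equals $\psi g$, where $\|\psi\|\leq N^M$, $|g|\leq1$, and for some positive integer $Q\leq M$,
\[
|g(n+Q\mathbf e_j)-g(n)|\leq M/N\qquad(n\in\O,\ 1\leq j\leq D).
\]
\end{defn}

Values at $n=0$ play no role. The character cannot be omitted: if $H=o(N)$, a character of size $(N/H)^{1/2}$ is nearly constant on boxes of side $H$ but oscillates at scale $N$. Write
\[
S_Qf(n)=\E_{u\in R_{N/Q^2}}f(n+Qu).
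\]
If $|f|\leq1$, $N\geq Q^2$ and $\|\psi\|\leq N^Q$, then $\psi S_Q(\overline\psi f)$ is $4Q^2$-structured.

\begin{thm}[Decomposition on every box]\label{every}
Let $s\geq2$, $2/3<\theta<1$ and $\kappa,\e>0$. There are $Q,N_0\in\mathbb N$ with the following property. Let $N\geq N_0$ and $H=N^\theta$, and let $E$ be the set of elements having a prime ideal factor of norm greater than $H^D$. For every $\chi\in\mathcal M$ there is a character $\psi$ with $\|\psi\|\leq N^Q$ such that $\chi=\chi_{st}+\chi_u+\chi_e$, where

(i) $\chi_{st}=\psi S_Q(\overline\psi\chi\1_{E^c})$ and $\chi_e=\chi\1_E$;

(ii) $\|\chi_u\|_{U^s(B)}\leq\e$ for every box $B\subset N\Omega_\kappa$ of side $H$;

(iii) $\|\1_E-\log(1/\theta)\|_{U^s(B)}\leq\e$, and hence $\|\chi_e\|_{U^s(B)}\leq\log(1/\theta)+\e$, for every such $B$.
\end{thm}

\begin{thm}[Optimality of the error]\label{sharp}
Let $s,\theta,\kappa,\e$ be as above, let $M\geq1$, and let $N$ be sufficiently large. For every box $B\subset N\Omega_\kappa$ of side $N^\theta$ there is a completely multiplicative $\chi$ of modulus $1$ such that $\|\chi-f\|_{U^s(B)}\geq\log(1/\theta)-\e$ for every $M$-structured $f$.
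\end{thm}

\begin{thm}[Decomposition on almost every box]\label{almost}
Let $s\geq2$, $0<\theta<1$ and $\e>0$. There are $Q,N_0\in\mathbb N$ with the following property. For every $N\geq N_0$ and $\chi\in\mathcal M$ there is a character $\psi$ with $\|\psi\|\leq N^Q$ such that $\chi_u=\chi-\psi S_Q(\overline\psi\chi)$ satisfies $\|\chi_u\|_{U^s(R_N)}\leq\e$ and
\[
\E_{x\in R_N}\|\chi_u\|_{U^s(x+R_H)}\leq\e\qquad\text{for all }N^\theta\leq H\leq N.
\]
One can take $\psi=1$ if $\chi$ is real-valued or if $\|\chi\|_{U^s(R_N)}\geq\e$.
\end{thm}

\begin{conv}
In the proofs $N$ tends to infinity through a sequence, and limits are taken along a non-principal ultrafilter. All objects may depend on $N$ unless they are called fixed. The field, the orders of the norms, and the positive constants $c,C$ are always fixed. The notations $\ll$, $o(1)$ and ``bounded'' refer to this limit. Thus a non-negative quantity is either $o(1)$ or $\gg1$, and a bounded integer may be taken to be fixed. An estimate proved for every choice of a parameter is uniform in it.

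We call $x$ \emph{balanced} if $|\sigma x|\gg|x|$ for all $\sigma$. A \emph{region} is a set
\[
\{x\in\KR\colon X_1\leq|x|\leq X_2,\ |\sigma x|\geq c|x|\text{ for all }\sigma\},\qquad N^c\leq X_1\leq X_2\leq N^C.
\]
All characters from now on have size $N^{O(1)}$.
\end{conv}

We use the Gowers--Cauchy--Schwarz inequality and the following standard facts. If $s\geq2$ and $f$ is supported in a ball of radius $O(H)$, then
\begin{equation}\label{basic}
\|f\|_{s;H}\ll\|f\|_{s+1;H},\qquad\|f\|_{s;H}^{2^s}\ll H^{-D}\sum_n|f(n)|^{2^s}.
\end{equation}
The norm $\|f\|_{s;H}$ is invariant under multiplication by polynomial phases of degree less than $s$. By Fourier expansion, it does not increase on restriction to a residue class, and $\|f\1_B\|_{s;H}\ll\|f\|_{s;H}^c+o(1)$ for boxes $B$ if $f$ is bounded and $H\to\infty$. For $\omega\in\{0,1\}^s$ let $f^\omega$ be $f$ or $\overline f$ according to the parity of $|\omega|$. The \emph{dual function}
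\[
\D_sf(n)=H^{-sD}\sum_{h\in\O^s}\prod_{\omega\neq0}f^\omega(n+\omega\cdot h)
\]
satisfies $\sum_nf(n)\D_sf(n)=H^D\|f\|_{s;H}^{2^s}$.

\section{The optimal error term and the exact range}

In this section we assume Theorem \ref{every}. We also use two independent estimates from later sections, Lemma \ref{vdc} and inequality \eqref{mono}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $H=N^\theta$, $\delta=\log(1/\theta)$ and $\xi(\sum n_j\mathbf e_j)=\sqrt2\,n_1$. Differences of points of $B$ have norm at most $CH^D$, so a prime ideal $\p$ of larger norm contains at most one point $n_\p$ of $B$. Define a completely multiplicative function on ideals by giving it the value $e(\xi(n_\p))$ at those large $\p$ for which $n_\p$ exists, and the value $1$ at all other primes. Let $\chi$ be the resulting function on $\O$.

Since $\theta>1/2$, no point of $B$ has two large prime factors. Only $o(H^D)$ points have a prime factor with norm in $(H^D,CH^D]$. Away from these points, $\chi=1-\1_E+\1_Ee(\xi)$ on $B$. If $f=\psi g$ is $M$-structured, Theorem \ref{every}(iii) gives
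\[
\|\chi-f\|_{U^s(B)}=\|\delta+F\|_{U^s(B)}+o(1),\qquad F=(1-\delta-\psi g)e(-\xi).
\]

Both $e(-\xi)$ and $\psi e(-\xi)$ have mean $o(1)$ on each residue class of fixed modulus in each sub-box of side $\gg H$. For $\|\psi\|\geq N^{3/4}$ the second assertion is Lemma \ref{vdc}(i). Otherwise it follows from the first, because $\psi$ is constant up to $o(1)$ on boxes of side $N^{1/5}$. The weight $W=\D_s\1_B$ is bounded and $O(1/H)$-Lipschitz, so $\sum_BFW=o(H^D)$. The Gowers--Cauchy--Schwarz inequality now gives
\[
\|\delta+F\|_{U^s(B)}\geq\Bigl|\sum_B(\delta+F)W\Bigr|\Big/\sum_BW=\delta+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Assume (b), and apply Theorem \ref{every} with $\theta$ close to $1$. Then $\chi-\chi_{st}$ has norm as small as we wish on every box of side $N^\theta$. Since $N^\theta=o(H)$, \eqref{mono} gives (a).

If (b) fails, then $H=o(N^\theta)$ along a subsequence for some $\theta\in(2/3,1)$. By \eqref{mono}, (a) would give $\|\chi-f\|^{2^s}_{U^s(B)}\ll\e+o(1)$ on boxes of side $N^\theta$, with a constant independent of $\e$. For small $\kappa$ and $\e$ this contradicts Theorem \ref{sharp}.
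\end{proof}

\section{Number theoretic input}

Every principal ideal has a generator $a$ with $|\sigma a|\asymp_K(\Nm a)^{1/D}$ for all $\sigma$. We choose one and call it \emph{standard}. Since the class group is finite, it follows that the number of points of a coset of an ideal $\mathfrak a$ in a convex set $\C$ of diameter at most $Y$ is
\begin{equation}\label{count}
\vol(\C)/\Nm\mathfrak a+O\bigl(1+(Y^D/\Nm\mathfrak a)^{1-1/D}\bigr).
\end{equation}
We use Mertens' estimates for the prime ideals of each ideal class without comment.

Let $0<\rho'\leq\rho/2$ be fixed. For each rational prime in $[N^{\rho'},N^\rho]$ which is the norm of a principal ideal, choose one standard generator of that norm. Let $\P$ be the resulting set. Then
\[
\lambda:=\sum_{p\in\P}\frac1{\Nm p}\asymp_K\log(\rho/\rho').
\]

\begin{lem}[Tur\'an--Kubilius inequality]\label{TK}
Fix an even $k$ and $c>0$, and let $\rho$ be small in terms of them. Let $\mathcal Q$ be a set of prime ideals with norms in $[N^{\rho'},N^\rho]$ and $\mu=\sum_{\mathcal Q}1/\Nm\p\geq1$. If $|z_\p|\leq2$ and $n$ runs over a residue class of fixed modulus in a box of side at least $N^c$, then
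\[
\E_n\Bigl|\sum_{\p\in\mathcal Q}z_\p\Bigl(\1_{\p\mid n}-\frac1{\Nm\p}\Bigr)\Bigr|^k\leq C_k\mu^{k/2}.
\]
\end{lem}

\begin{proof}
Expand the power. By \eqref{count}, the average differs by $o(1)$ from the same moment for independent events of probabilities $1/\Nm\p$. In that moment only the terms in which no prime occurs exactly once survive.
\end{proof}

We recall the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}. Consider finitely many integers with non-negative weights. Suppose that for squarefree $d$ the multiples of $d$ have total weight $\gamma(d)X+r_d$, where $\gamma$ is multiplicative and $0\leq\gamma(\ell)\leq\min(k/\ell,1-1/k)$ at primes $\ell$. Then for $u\geq1$ the integers with no prime factor below $z$ have total weight
\begin{equation}\label{FL}
X\prod_{\ell<z}(1-\gamma(\ell))\bigl(1+O_k(e^{-u})\bigr)+O\Bigl(\sum_{d\leq z^u}|r_d|\Bigr).
\end{equation}
Let $\gamma_0(d)$ be the density of the $a\in\O$ with $d\mid\Nm a$. The set of $a$ whose norm has no prime factor below $z$ has density $\prod_{\ell<z}(1-\gamma_0(\ell))\asymp1/\log z$. Let $\nu_z$ be its indicator function divided by its density.

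\begin{lem}\label{sieve}
Let $\W$ be a box of side $U\to\infty$.

(i) If $2\leq z\leq U^{1/3}$, then $\E_\W\nu_z\ll_K1$.

(ii) If $u\geq1$ and $w\geq2$ are fixed and $z=U^{1/(3u)}$, then $\|(\nu_z-\nu_w)\1_\W\|_{r;U}^{2^r}\ll_{K,r}e^{-u}+1/w+o(1)$.
\end{lem}

\begin{proof}
Part (i) is \eqref{FL} with $u=1$ and $r_d\ll dU^{D-1}$.

In (ii), expand the left side into terms indexed by the set $I\subset\{0,1\}^r$ of vertices that carry $\nu_z$. Each term counts sifted cubes in $\W$, and \eqref{FL} applies with $r_d\ll Xd/U$. Any two vertices of a random cube are independent modulo $\ell$, so each normalized local factor is $1+O(\ell^{-2})$. For $\ell<w$ these factors do not depend on $I$. Hence all the terms agree up to $O(e^{-u}+1/w)+o(1)$, and their signs $(-1)^{|I|}$ sum to zero.
\end{proof}

A \emph{rough coefficient} is a bounded function $\alpha$ supported in a region, on elements whose norms have no prime factor below $N^c$. By Lemma \ref{sieve}(i),
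\begin{equation}\label{rough}
|\W\cap\operatorname{supp}\alpha|\ll|\W|/\log N\quad\text{for boxes $\W$ of side at least a fixed power of $N$.}
\end{equation}
In particular $\sum_a|\alpha(a)|/\Nm a\ll1$. We write $\alpha*g(n)=\sum_{ab=n}\alpha(a)g(b)$. For $n$ in a region this sum has $O(1)$ non-zero terms.

\begin{lem}[van der Corput estimate]\label{vdc}
Let $\Omega\subset\KR$ be a fixed compact convex set, and let $T\to\infty$ with $T\leq X^C$. Let $\phi$ be a smooth real function whose $k$-th derivative has norm $\asymp T$ throughout $\Omega$ for $1\leq k\leq2C+3$.

(i) Suppose $T\geq X^{3/4}$, $X^{2/3}\leq Y\ll X$ and $d\leq X^{1/100}$. For every convex $\C\subset X\Omega$ of diameter $O(Y)$ and every real linear form $\xi$,
\[
\sum_{n\in\C,\ n\equiv b\ (d)}e\bigl(\phi(n/X)+\xi(n)\bigr)\ll(Y/d)^DX^{-c}.
\]

(ii) For fixed $d$ we have $\sum_{n\in X\Omega,\ n\equiv b\ (d)}e(\phi(n/X))=o(X^D)$.
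\end{lem}

\begin{proof}
(i) Take the largest $k\geq2$ with $\mu:=T(d/X)^k\geq X^{-5/4}$. Then $\mu\leq X^{-1/4}$ and $k\leq2C+2$. A form of degree $k$ is determined by its values on a fixed finite subset of $\O$. So we can cut $\Omega$ into $O(1)$ convex pieces, on each of which $|\partial_v^k\phi|\asymp T$ for some bounded $v\in\O$. Along progressions of step $dv$, the phase has $k$-th derivative $\asymp\mu$. By the $k$-th derivative test \cite[Theorems 5.9, 5.11, 5.13]{Ti}, a sum of length at most $Z\asymp Y/d$ is
\[
\ll Z\mu^{1/(2^k-2)}+Z^{1-2^{2-k}}\mu^{-1/(2^k-2)}\ll ZX^{-c},
\]
because $Z^2\mu\geq X^{1/20}$.

(ii) By (i) we may assume $T<X^{3/4}$. The normalized sum is then a Riemann sum for $\int_\Omega e(\phi)$, which is $o(1)$ by integration by parts.
\end{proof}

If $\Omega\subset\KR^\times$, the lemma applies to the phase of a character $\psi$ with $T=\|\psi\|\to\infty$.

\section{The archimedean character}

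\begin{lem}\label{primes}
Let $P\geq N^c$ and $\|\psi\|\to\infty$. Fix a closed cube $\Omega\subset\KR^\times$ and $\tau>0$. For $|\zeta|=1$, the number of $p\in P\Omega$ of prime norm with $|\psi(p)-\zeta|\leq\tau$ is at most $C_K\tau\vol(P\Omega)/\log P$.
\end{lem}

\begin{proof}
We may assume $\tau<1/10$. Suppose $\|\psi\|\leq P^{3/4}$. The non-zero powers of $\psi$ have integral $o(P^D)$ over $P\Omega$. By Weyl's criterion, the set where $|\psi-\zeta|\leq2\tau$ has measure $O(\tau\vol(P\Omega))$. Since $\psi$ is constant up to $o(1)$ on boxes of side $P^{1/5}$, the bound follows from Lemma \ref{sieve}(i).

Otherwise put $J=\lfloor1/(2\tau)\rfloor$ and give $a\in P\Omega$ the weight $|\E_{0\leq j<J}(\overline\zeta\psi(a))^j|^2$. This is at least $1/4$ at the elements to be counted. Apply \eqref{FL} to the norms, with $X=\vol(P\Omega)/J$, $z=P^{1/100}$ and $u=1$. Lemma \ref{vdc}(i) gives $r_d\ll\gamma_0(d)P^{D-c}$, so the remainders total $O(P^{D-c}\log^DP)$.
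\end{proof}

\begin{defn}[Companions and major characters]
Let $\chi\in\mathcal M$. A \emph{companion} of $\chi$ is a function $\beta$ with $|\beta|\leq1$ such that, for some fixed $c>0$, we have $\beta(pn)=\chi(p)\beta(n)$ whenever $\Nm p\leq N^c$ is a prime not dividing $\Nm n$. Consider the sums
\begin{equation}\label{test}
\sum_{n\equiv b\ (q)}\frac{\beta(n)\overline\psi(n)}{\Nm n}\,w(n/X),
\end{equation}
where $q\in\mathbb N$ and $w\in C_c^\infty(\KR^\times)$ are fixed and $X$ lies between two fixed positive powers of $N$. We call $\psi$ \emph{major} for $\chi$ if one of these sums is $\gg1$ in modulus for some companion $\beta$. We call $\chi$ \emph{normalized} if all its major characters have bounded size.
\end{defn}

\begin{prop}[Uniqueness of the character]\label{unique}
If $\psi_1,\psi_2$ are major for $\chi$, then $\|\psi_1\overline{\psi_2}\|\ll1$. In particular, $\overline\psi\chi$ is normalized whenever $\psi$ is major.
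\end{prop}

\begin{proof}
Let $M_i(b,X)$ denote the sum \eqref{test} attached to $\psi_i$, so that $|M_i(b_i,X_i)|\gg1$. We may use the same $q$ for $i=1,2$, and we allow $X$ to be any large balanced element of $\KR$. Then $M_i$ is bounded, and $|M_i(b,x)-M_i(b,y)|\ll|x/y-1|$.

Fix a small $\rho$. The implied constants below do not depend on $\rho'$. Insert the factor $\sum_{p\in\P}z_p(\1_{p\mid n}-1/\Nm p)$ in \eqref{test}, with suitable $|z_p|=1$. The Cauchy--Schwarz inequality and Lemma \ref{TK} give
\[
\sum_{p\in\P}\frac1{\Nm p}\bigl|M_i(b_i,X_i)-\chi(p)\overline{\psi_i}(p)M_i(p^{-1}b_i,X_i/p)\bigr|\ll\lambda^{1/2}.
\]
Let $\tau\asymp\lambda^{-1/2}$ be fixed; it is small when $\rho'$ is small. For a set of $p$ carrying half of $\lambda$, both differences are $O(\tau)$. For these $p$ all the factors have modulus $\asymp1$, and
\[
\psi_1\overline{\psi_2}(p)=\frac{M_2(b_2,X_2)\,M_1(p^{-1}b_1,X_1/p)}{M_1(b_1,X_1)\,M_2(p^{-1}b_2,X_2/p)}+O(\tau).
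\]

The sum of $1/\log P$ over the dyadic ranges $|p|\asymp P$ that occur is $O(\lambda)$. Hence some range contains $\gg P^D/\log P$ of these primes. We can therefore find a residue class modulo $q$ and a cube $P\Omega$ of side $\tau P$ that together contain $\gg\vol(P\Omega)/\log P$ of them. On these primes $\psi_1\overline{\psi_2}$ is constant up to $O(\tau)$. For small $\rho'$, Lemma \ref{primes} shows that $\|\psi_1\overline{\psi_2}\|$ is bounded.
\end{proof}

Call a function \emph{oscillatory} if it is bounded on every region and all the sums \eqref{test} formed with it are $o(1)$. By smooth approximation, the restriction of an oscillatory function to a region or to a dyadic shell is oscillatory.

Fix a smooth $\varphi\colon\KR\to[0,1]$ that equals $1$ on $|y|\leq1/2$ and is supported in $|y|\leq1$. For $m\geq2$ let $\varphi_m(y)$ be the multiple of $\varphi(m(y-1))$ with $\int\varphi_m\,d^\times y=1$. For an integer $m\geq2$ put
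\[
\beta^{(m)}(n)=(m!)^D\sum_{n'\equiv n\ (m!)}\frac{\beta(n')}{\Nm n'}\,\varphi_m(n'/n).
\]
If $m\leq\log\log\log N$, then $|\beta^{(m)}|\leq1+o(1)$ on every region.

\begin{lem}\label{osc}
Let $\beta$ be a companion of a normalized $\chi$. If $m\to\infty$ and $m\leq\log\log\log N$, then $\beta-\beta^{(m)}$ is oscillatory.
\end{lem}

\begin{proof}
Suppose $\|\psi\|\leq X^{3/4}$. Interchange the sums over $n$ and $n'$, and replace the former by an integral. This shows that the sum \eqref{test} for $\beta^{(m)}$ is $\int\varphi_m\psi\,d^\times y$ times the sum for $\beta$, up to $o(1)$. If $\|\psi\|$ is bounded, the integral is $1+o(1)$. Otherwise the sum for $\beta$ is $o(1)$, since $\chi$ is normalized.

If $\|\psi\|>X^{3/4}$, the sum for $\beta$ is again $o(1)$. So is the sum for $\beta^{(m)}$, by Lemma \ref{vdc}(i) applied to classes modulo $m!$ in boxes of side $X/\log N$.
\end{proof}

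\section{Anti-uniform functions and concatenation}

\subsection{An algebra of test functions}

\begin{defn}[Cylinder norm]
Let $\Lambda$ be an abelian group and $r\geq2$. A \emph{cylinder product} on $\Lambda^r$ is a function $\prod_{j=1}^rb_j(y)$, where $|b_j|\leq1$ and $b_j$ does not depend on $y_j$. For $\Phi\colon\Lambda\to\mathbb C$, let $\|\Phi\|_{(r)}$ be the infimum of the $M$ for which $\Phi(y_1+\dots+y_r)/M$ is a pointwise limit of convex combinations of cylinder products.
\end{defn}

This norm is submultiplicative and invariant under conjugation. It does not increase under composition with an affine map. Additive characters have norm $1$, so the affine images of a fixed smooth bump function have bounded norm on a lattice.

\begin{lem}\label{alg}
Let $f,f_\omega,w_j$ be bounded functions on $\O$ supported in balls of radius $O(H)$.

(i) For every $\Phi$ we have $|\sum_nf(n)\Phi(n)|\ll H^D\|\Phi\|_{(r)}\|f\|_{r;H}$.

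(ii) The function $n\mapsto H^{-rD}\sum_{h\in\O^r}\prod_jw_j(h_j)\prod_{\omega\neq0}f_\omega(n+\omega\cdot h)$ has $\|\cdot\|_{(r)}\ll1$. In particular $\|\D_rf\|_{(r)}\ll1$.

(iii) The function $T_f(h)=H^{-D}\sum_n\Delta_hf(n)$ on $\O^k$ has $\|T_f\|_{(2^k)}\ll1$.
\end{lem}

\begin{proof}
Let $G=\O/M\O$, where the integer $M$ is about a large constant times $H$.

For (i), write the sum as $\sum_{y_1}\E_{|y_2|,\dots,|y_r|\leq H}(f\Phi)(y_1+\dots+y_r)$ and replace $\Phi$ by a cylinder product. Absorb the ranges of the $y_j$ in the functions $b_j$, transfer the sum to $G^r$, and apply the Cauchy--Schwarz inequality $r$ times.

The functions in (ii) and (iii) are supported in balls of radius $O(H)$. Each equals a smooth bump times the pullback of its analogue on $G$, so it suffices to work on $G$. In (ii), put $n=\sum y_j$ and replace $h_j$ by $h_j-y_j$. The factor $f_\omega$ then omits $y_j$ whenever $\omega_j=1$, and $w_j$ involves only $y_j$. In (iii), put $h=\sum_\omega y_\omega$ and replace $n$ by $n-\sum_\omega\omega\cdot y_\omega$. The factor at the vertex $\omega$ then omits $y_\omega$.
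\end{proof}

For $f$ as in the lemma, $s\geq1$, a fixed non-zero $q\in\O$, and $H'\ll H$ with $H'\to\infty$, put
\[
\mathcal E_s(f;q,H')=H^{-sD}\sum_{h\in\O^{s-1}}\sum_n\bigl|\E_{|z|\leq H'}\Delta_hf(n+qz)\bigr|^2.
\]
We identify the dual group of $\O$ with $\KR/\mathfrak d^{-1}$, where $\mathfrak d$ is the different. Thus $\widehat f(\xi)=\sum_nf(n)e(-\Tr\xi n)$, and $\|\xi\|$ denotes the distance from $\xi$ to $0$.

\begin{lem}[Localization]\label{loc}
(i) If $s\geq2$ and $H'\asymp H$, then $\mathcal E_s(f;q,H')\asymp\|f\|_{s;H}^{2^s}$.

(ii) We have $\mathcal E_s(f;q,H')=H^{-D}\sum_nf(n)\Phi(n)$, where $\Phi$ has the following property. On each ball of radius $H''=o(H')$ it is uniformly within $o(1)$ of a function with $\|\cdot\|_{(s)}\ll1$ if $s\geq2$, and of a bounded function of $n\bmod q$ if $s=1$.
\end{lem}

\begin{proof}
(i) The lower bound is the Cauchy--Schwarz inequality in $n$. The upper bound follows from Plancherel's identity in $n$, because $\sum_h|\widehat{\Delta_hf}(\xi)|^2\leq H^{(s+1)D}\|f\|_{s;H}^{2^s}$ for every $\xi$, by the Gowers--Cauchy--Schwarz inequality.

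(ii) Write $\mathcal E_s=H^{-sD}\sum_n\sum_{|h|\leq CH}\E_{z,z'}\Delta_{h,q(z'-z)}f(n)$, and define $\Phi$ by removing the factor $f(n)$. Shifting $h_j$ by $qy_j$ and $z'$ by $y_s$, where $|y_j|\ll H''$, changes $\Phi$ by $o(1)$. This settles the case $s=1$. For $s\geq2$, fix $h,z,z'$ and let $n$ lie in the given ball. The average over $y$ then has the form in Lemma \ref{alg}(ii), at scale $H''$.
\end{proof}

Combining the two parts with Lemma \ref{alg}(i), we obtain, for bounded $f$, $s\geq2$, a box $B$ of side $H$ and $1\leq H''=o(H)$,
\begin{equation}\label{mono}
\|f\|_{U^s(B)}^{2^s}\ll\E_{y\colon y+R_{H''}\subset B}\|f\|_{U^s(y+R_{H''})}+o(1).
\end{equation}

\begin{lem}[Removing the sieve weight]\label{dense}
Let $\mathcal R$ be the support of a rough coefficient and $\W$ a box with side in $[N^c,N^C]$. Let $\Phi\geq0$ and $\|\Phi\|_{(r)}\ll1$. If $\E_\W\1_{\mathcal R}\Phi\gg1/\log N$, then $\E_\W\Phi\gg1$.
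\end{lem}

\begin{proof}
Take $z$ as in Lemma \ref{sieve}(ii), with $u$ large. Then $(\log N)\1_{\mathcal R}\ll u\nu_z$. If $\E_\W\Phi=o(1)$, then $\E_\W\nu_w\Phi=o(1)$ for each fixed $w$. Lemma \ref{alg}(i) therefore gives $1\ll u(e^{-u}+1/w)^{1/2^r}$, with a constant independent of $u$ and $w$. This fails for large $u$ and $w\geq e^u$.
\end{proof}

\subsection{Restriction to sublattices}

\begin{lem}[Sublattice lemma]\label{sub}
For all $d,r$ there is $c>0$ with the following property. Let $\Lambda\subset\mathbb Z^d$ be a lattice, and let $\Lambda_1,\dots,\Lambda_m$ be proper sublattices of pairwise coprime indices in $\Lambda$, with $[\mathbb Z^d:\Lambda_i]\leq Y^c$. Let $\C$ be a bounded convex set containing a ball of radius $Y$. If $\Phi\colon\Lambda\to\mathbb C$ has $\|\Phi\|_{(r)}\leq1$, then
\[
\E_{i\leq m}\bigl|\E_{\C\cap\Lambda_i}\Phi-\E_{\C\cap\Lambda}\Phi\bigr|\ll_{d,r}m^{-c}.
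\]
\end{lem}

\begin{proof}
Note that $m\leq Y^c$; we may assume that $m$ is large. For suitable $|\zeta_i|=1$, put $W_i=\zeta_i([\Lambda:\Lambda_i]\1_{\Lambda_i}-1)$. The left side is $\E_i\E_{x\in\C\cap\Lambda}W_i(x)\Phi(x)+O(Y^{-1/3})$. With the same error we may replace $x$ by $x+y_1+\dots+y_r$, where the $y_j$ run over $\Lambda\cap[-Y^{1/2},Y^{1/2}]^d$. It therefore suffices to prove the case $k=r$ of the following claim.

\emph{Let $W_1,\dots,W_m$ be periodic modulo sublattices of pairwise coprime indices $Y^{O(c)}$, with mean zero and mean modulus $O(1)$. If $|b_j|\leq1$ and $b_j$ does not depend on $y_j$, then}
\[
\E_i\E_{y_1,\dots,y_k}W_i(y_1+\dots+y_k)\prod_{j\leq k}b_j(y)\ll m^{-2^{1-k}}.
\]

For $k=1$ the function $b_1$ is constant and the average is $O(Y^{-1/3})$. For $k>1$, remove $b_k$ by the Cauchy--Schwarz inequality, duplicating $i$ and $y_k$. The terms with $i=i'$ contribute $O(1/m)$, as one sees by averaging first over the independent variables $y_k,y_k'$. For $i\neq i'$ and fixed $y_k,y_k'$, the function $W_i(\cdot+y_k)\overline{W_{i'}(\cdot+y_k')}$ has mean zero and mean modulus $O(1)$, by the Chinese remainder theorem. The average over $i\neq i'$ is an average over families of $\lfloor m/2\rfloor$ disjoint pairs. Within a family the new indices are pairwise coprime, so the case $k-1$ applies.
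\end{proof}

\begin{lem}[Concatenation]\label{concat}
Let $T\colon\O^k\to\mathbb C$ have $\|T\|_{(r)}\ll1$. Let $A\to\infty$, and let $\C\subset\KR^k$ be a bounded convex set with inradius $V\to\infty$. Suppose that
\[
J(A,\C):=\E_{|a|\leq A}\E_{w\in\C}T(aw)
\]
is $\gg1$ in modulus. Then $|\E_{w\in t\C}T(aw)|\gg1$ for some fixed non-zero $a\in\O$ and some $t\asymp A$.
\end{lem}

\begin{proof}
Put $Y=\min(A,V)$ and take $c'$ small. By Chebyshev's estimate there is $P\asymp Y^{c'}$ such that $[P,P+P^{1/2}]$ contains at least $P^{1/3}$ primes $\ell$. Apply Lemma \ref{sub} to $a\mapsto\E_{w\in\C}T(aw)$ on $\{|a|\leq A\}$, with the sublattices $\ell\O$. Apply it also to $w\mapsto\E_{|a|\leq A/P}T(aw)$ on $P\C$, with the sublattices $\ell\O^k$. Since $\ell/P=1+O(P^{-1/2})$, both $J(A,\C)$ and $J(A/P,P\C)$ equal
\[
\E_\ell\E_{|a|\leq A/P}\E_{w\in\C}T(\ell aw)+O(Y^{-c}).
\]

This holds uniformly whenever $Y$ exceeds a large constant. Repeat the step until the first argument drops below a large fixed $A_0$; it is then at least $A_0^{1/2}$. The successive values of $Y$ first increase and then decrease, at least geometrically. So the errors total $O(V^{-c}+A_0^{-c})$. If $A_0$ is large enough, both these errors and the term $a=0$ are negligible, and some $a$ with $0<|a|\leq A_0$ works.
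\end{proof}

\section{Correlation of multiplicative convolutions with dual functions}

\subsection{Correlation with dual functions: linear case}

\begin{lem}\label{CS}
Let $s\geq1$, let $a\in\O$ be balanced, and let $V\asymp H/|a|\to\infty$. Let $f$ and $g$ be bounded and supported in balls of radius $O(H)$ and $O(V)$ respectively. Suppose that
\begin{equation}\label{corr}
\Bigl|\sum_bg(b)\D_{s+1}f(ab)\Bigr|\gg V^D.
\end{equation}
Then for $\gg V^{(s-1)D}$ values of $w\in\O^{s-1}$, all with $|w|\ll V$, there is $\xi$ such that
\[
|\widehat{\Delta_{aw}f}(\xi)|\gg H^D\quad\text{and}\quad|\widehat{\Delta_wg}(a\xi)|\gg V^D.
\]
\end{lem}

\begin{proof}
Call the last two shifts in the dual function $y$ and $z$. Write each of the others as $aw_j+r_j$, and fix the residues $r_j$ by the pigeonhole principle. For each $y,z$, the sum over $b,w$ is a Gowers inner product of order $s-1$ of bounded functions at scale $V$. The function at the vertex $0$ is
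\[
G_{y,z}(b)=g(b)\overline{f(ab+y)f(ab+z)}f(ab+y+z),
\]
which vanishes unless $|y|,|z|\ll H$. The Gowers--Cauchy--Schwarz and H\"older inequalities give
\[
\Bigl|\sum_{y,z}\sum_{b,w}\Delta_wG_{y,z}(b)\Bigr|\gg V^{sD}H^{2D}.
\]
(For $s=1$ this is the hypothesis.) With $F=\Delta_{aw}f$, the sum over $b,y,z$ equals $\int\widehat{\Delta_wg}(a\xi)\overline{\widehat F(\xi)}|\widehat F(\xi)|^2d\xi$. Since $\int|\widehat F|^2\ll H^D$, the lemma follows.
\end{proof}

\begin{prop}[Uniformity of divisor sums]\label{typeI}
Let $B$ be a box of side $H$ contained in a region, and let $\alpha$ be a rough coefficient supported on $|a|\leq HN^{-c}$. Then
\[
f(n)=\1_B(n)\sum_a\alpha(a)\Bigl(\1_{a\mid n}-\frac1{\Nm a}\Bigr)
\]
satisfies $\|f\|_{s;H}=o(1)$ for every $s\geq2$.
\end{prop}

\begin{proof}
By Lemma \ref{loc}(i), it suffices to show that $\mathcal E_s(f;q,H')=o(1)$ for all $s\geq1$, all fixed $q$ and all $H'\asymp H$. For $s=1$ this follows from \eqref{count}: every $a$ is coprime to $q$, and the relative errors total $O(\sum_a|\alpha(a)||a|/(H\Nm a))=o(1)$.

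Suppose that the assertion holds for $s$ and fails for $s+1$. Then $\sum f\D_{s+1}f\gg H^D$. By \eqref{rough}, the bound \eqref{corr} holds with $g(b)=\1_B(ab)$ either for $a=1$, or for $\gg A^D/\log N$ elements $a$ of the support of $\alpha$ in some dyadic range $|a|\asymp A$. Put $V=H/A$, with $A=1$ in the first case.

Apply Lemma \ref{CS}. Each $\Delta_wg$ is the indicator function of a convex set, so summing along lines shows that $\|a\xi\|\ll1/V$. Hence, for small $c$, these $a$ satisfy
\[
\Phi(a):=\E_{|w|\leq CV}H^{-D}\sum_n\bigl|\E_{|z|\leq cV}\Delta_{aw}f(n+az)\bigr|^2\gg1.
\]
For $a=1$ this contradicts the case $s$. Otherwise, note that $\Phi(a)=\E_{w,z,z'}T_f(aw,az'-az)$. Lemmas \ref{alg}(iii) and \ref{dense} give $\E_{|a|\leq CA}\Phi(a)\gg1$. Lemma \ref{concat} then gives a fixed $q$ and $H'\asymp H$ with $\mathcal E_s(f;q,H')\gg1$, again a contradiction.
\end{proof}

\subsection{Correlation with dual functions: bilinear case}
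When $g$ is arbitrary, we control the frequency $\xi$ by varying $a$.

\begin{lem}[Rationality of the frequencies]\label{freq}
Let $s\geq1$ and $r=2^s$. Let $\W$ be a box of side $U\to\infty$ consisting of balanced elements with $|a|\asymp A$. Let $H\geq A^{2^{r+1}+1}$ and $V=H/A$, and let $f,g$ be as in Lemma \ref{CS}. Suppose that \eqref{corr} holds for $\gg U^D$ elements $a\in\W$. Then there is a fixed $q\in\mathbb N$ such that, for $\gg U^DV^{(s-1)D}$ pairs $(a,w)$ with $a\in\W$ and $|w|\ll V$, some $\xi$ satisfies
\[
|\widehat{\Delta_{aw}f}(\xi)|\gg H^D\quad\text{and}\quad\|q\xi\|\ll A^{2^r}/H.
\]
\end{lem}

\begin{proof}
For $\gg V^{(s-1)D}$ values of $w$, Lemma \ref{CS} supplies frequencies $\xi_a$ for $a$ in a set $S\subset\W$ of density $\gg1$. Fix such a $w$. By Parseval's identity and the Lipschitz bound for $|\widehat{\Delta_wg}|$, the points $a\xi_a$ are covered by $O_c(1)$ balls of radius $c/V$. Shrinking $S$ and moving each $\xi_a$ by $O(c/H)$, we may thus assume that
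\[
a\xi_a=\eta\quad(a\in S)
\]
for a single $\eta$, while still $|\widehat{\Delta_{aw}f}(\xi_a)|\gg H^D$.

We have $|\widehat{\Delta_{aw}f}(\xi)|^2=H^D\sum_{|z|\ll H}T_f(aw,z)e(\Tr\xi z)$, and $a\mapsto T_f(aw,z)$ has $\|\cdot\|_{(r)}\ll1$. Summing over $S$ and using Lemma \ref{alg}(i), we get
\[
\sum_{|z|\ll H}\bigl\|a\mapsto\1_S(a)e(\Tr\xi_az)\bigr\|_{r;U}^{2^r}\gg H^D.
\]
Majorize the range of $z$ by a non-negative weight whose Fourier transform is $O(H^D)$ and is supported in $\|\xi\|\ll1/H$. It follows that for $\gg U^{(r+1)D}$ points $y=(a,u)\in\O^{r+1}$, all the vertices $a_\omega=a+\omega\cdot u$ lie in $S$ and
\begin{equation}\label{cube}
\Bigl\|\sum_\omega(-1)^{|\omega|}\xi_{a_\omega}\Bigr\|\ll1/H.
\end{equation}
Call such $y$ good.

Multiplying \eqref{cube} by $\prod a_\omega$ gives $\|\Theta(y)\eta\|\ll A^{2^r}/H$, where
\[
\Theta(y)=\sum_\omega(-1)^{|\omega|}\prod_{\omega'\neq\omega}a_{\omega'}.
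\]
This is an integral form of degree $2^r-1$. It is positive at $v=(1,\dots,1)$, because $\sum_\omega(-1)^{|\omega|}/(1+|\omega|)=1/(r+1)$. The good points have density $\gg1$, so they include $2^r$ points $y+t_iv$ with distinct bounded integers $t_i$. The polynomial $t\mapsto\Theta(y+tv)$ has leading coefficient $\Theta(v)$. By Lagrange interpolation, a bounded integer combination of the $\Theta(y+t_iv)$ is therefore a bounded positive integer $q_1$. Hence $q_1\eta$ is represented by some $\zeta\in\KR$ with $|\zeta|\ll A^{2^r}/H$.

Put $\tau_a=q_1\xi_a-\zeta/a\in\KR/\mathfrak d^{-1}$, so that $a\tau_a=0$. For good $y$, the point $\sum(-1)^{|\omega|}\tau_{a_\omega}$ is killed by $\prod a_\omega$ and lies within $O(A^{2^r}/H)$ of $0$. Since $A^{2^{r+1}}=o(H)$, it equals $0$. Thus $\tau_{a_0}$ is killed by both $a_0$ and $\prod_{\omega\neq0}a_\omega$, and hence by the ideal $\prod_{\omega\neq0}(a_0,a_\omega)$.

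A common divisor of two distinct points of $\W$ has norm $O(U^D)$. By \eqref{count}, the number of pairs in $\W$ with a common divisor of norm greater than $Z$ is therefore $O(U^{2D}/Z+U^D)$. So for half of the good $y$, all the ideals $(a_0,a_\omega)$ have bounded norm. Hence there is a fixed $q_2$ with $q_2\tau_a=0$ for $\gg U^D$ elements $a\in S$. Take $q$ to be a common multiple of the bounded numbers $q_1q_2$ that arise as $w$ varies.
\end{proof}

We now measure uniformity at all scales at once. Let $N^c\leq L\leq N^C$. For $x\in\KR^\times$ put
\[
f_x(n)=f(n)\varphi(L(n/x-1)),\qquad H_x=(\Nm x)^{1/D}/L,\qquad\|f\|_{s,x}=\|f_x\|_{s;H_x},
\]
and define
\[
\U_{s,L}(f)=\Bigl(\frac1{\log N}\int\|f\|_{s,x}^{2^s}\,d^\times x\Bigr)^{1/2^s}.
\]
We use this seminorm for bounded $f$ supported in a region on which $|n|\geq LN^c$. For $\chi\in\mathcal M$ put $\Pi g=(\chi\1_\P)*g$.

\begin{prop}[Uniformity at large scales]\label{top}
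Let $g$ be oscillatory and supported in a region, and let $s\geq1$. For every sufficiently large fixed $k$, the function $f=\Pi^kg$ satisfies $\U_{s,L}(f)=o(1)$. The same holds for its restriction to any residue class of fixed modulus.
\end{prop}

\begin{proof}
We use induction on $s$, for all $L$ simultaneously. The last assertion follows from the first when $s\geq2$.

\textbf{Step 1: The case $s=1$.} For large $k$ we have $f=\alpha*g$, where $\alpha$ is a rough coefficient supported on $|a|\geq L^3$. Put $m_f(x)=\sum_nf(n)\varphi_L(n/x)/\Nm n$. Then $\|f\|_{1,x}\ll|m_f(x)|+o(1)\ll1$, so it suffices to prove that $\int|m_f|\,d^\times x=o(\log N)$, and the same for the restrictions of $f$.

Split $\alpha$ and $g$ by residue class and dyadic shell into $O(\log N)$ pieces $\alpha_i$ and $g_j$. Both $m_{\alpha_i}$ and $m_{\alpha_i*g_j}$ are supported in sets of measure $O(1)$, and $m_{\alpha_i}\ll1/\log N$ by \eqref{rough}. The Fourier transform of $m_{\alpha_i*g_j}$ on $\KR^\times$ is that of $m_{\alpha_i}$ multiplied by $\sum_bg_j(b)\overline\psi(b)/\Nm b$. This factor is $o(1)$ for $\|\psi\|\leq L^2$, because $g$ is oscillatory. The characters with $\|\psi\|>L^2$ contribute $O(1/L)$ to the $L^2$ norm, because $\varphi$ is smooth. Plancherel's identity gives $\int|m_{\alpha_i*g_j}|\,d^\times x=o(1/\log N)$. Now sum over $i$ and $j$.

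\textbf{Step 2: From $s$ to $s+1$.} Choose a fixed $j$ such that the $j$-fold convolution $\alpha$ of $\chi\1_\P$ is supported on $L^3\leq|a|\leq A_1$, where $A_1$ is a fixed power of $N$. Put $r=2^s$ and $L'=LA_1^{2^r+2}$. Let $k\geq j$ be so large that the proposition holds for $(s,L')$ and $f$ is supported on $|n|\geq LA_1^{2^{r+1}+2}$. Write $f=\alpha*g'$.

Suppose that $\U_{s+1,L}(f)\gg1$. Then $\|f\|_{s+1,x}\gg1$ on a set of $x$ of measure $\gg\log N$. By Markov's inequality we can choose such an $x$ for which the norms $\|f\|_{s,x'}$, formed with $L'$, have average $o(1)$ over $|x'/x-1|\leq2/L$. For $s=1$ we arrange the same for all residue classes of fixed modulus, by summing over them with summable positive weights. Put $H=H_x$ and $H'=H/A_1^{2^r+1}$. Lemmas \ref{loc}(ii) and \ref{alg}(i), with the partition of unity $\int\varphi_{L'}(n/x')\,d^\times x'=1$, give
\begin{equation}\label{small}
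\mathcal E_s(f_x;q,H')=o(1)\quad\text{for every fixed }q.
\end{equation}

On the other hand,
\[
\sum_a\alpha(a)\sum_bg'(b)\varphi(L(ab/x-1))\D_{s+1}f_x(ab)\gg H^D.
\]
Some dyadic range $|a|\asymp A$ contributes $\gg H^D/\log N$ in modulus. Put $V=H/A$, and cover the support of $\alpha$ in this range by disjoint boxes $\W$ of side $A^{1/2}$. Since $A\geq L^3$, we may replace $a$ inside $\varphi$ by a chosen point of $\W$, with an error $o(1)$. Let $g_\W$ be $g'$ times the resulting cutoff, and put
\[
\Phi_\W(a)=\Bigl|V^{-D}\sum_bg_\W(b)\D_{s+1}f_x(ab)\Bigr|^2.
\]
Then $\|\Phi_\W\|_{(s+1)}\ll1$. By \eqref{rough}, we have $\E_\W|\alpha|\Phi_\W\gg1/\log N$ for $\gg A^{D/2}$ of the boxes. For these, Lemma \ref{dense} gives $\E_\W\Phi_\W\gg1$, and so Lemma \ref{freq} applies, with a common $q$.

Its frequencies satisfy $e(\Tr\xi qz)=1+o(1)$ for $|z|\leq H'$. Hence the non-negative function
\[
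T(h)=H^{-D}\sum_n\bigl|\E_{|z|\leq H'}\Delta_hf_x(n+qz)\bigr|^2=\E_{z,z'}T_{f_x}(h,qz'-qz)
\]
on $\O^{s-1}$ satisfies $\E_{|a|\leq CA}\E_{|w|\leq CV}T(aw)\gg1$. By Lemma \ref{concat}, which is not needed when $s=1$, we get $\sum_hT(h)\gg H^{(s-1)D}$. This contradicts \eqref{small}.
\end{proof}

\begin{prop}[Descent]\label{descent}
Fix $s\geq2$ and $c>0$, and let $\rho$ be small in terms of them. If $g$ is oscillatory and supported in a region on which $|n|\geq LN^c$, then $\U_{s,L}(\Pi g)=o(1)$.
\end{prop}

\begin{proof}
Write $\U=\U_{s,L}$. By Proposition \ref{top}, it suffices to prove that
\begin{equation}\label{down}
\U(\Pi^2g)=o(1)\quad\Longrightarrow\quad\U(\Pi g)=o(1)
\end{equation}
for every bounded $g$ with such a support.

\textbf{Step 1: Test functions.} Put $\langle f,F\rangle=(\log N)^{-1}\sum_nf(n)\overline{F(n)}/\Nm n$, with norm $\|\cdot\|_2$. The adjoint of $\Pi$ is
\[
\Pi^*F=\sum_{p\in\P}\frac{\overline{\chi(p)}}{\Nm p}F^{[p]},\qquad F^{[p]}(n)=F(pn).
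\]
For $F$ supported in a given region we have $\|\Pi^*F\|_2\ll\|F\|_2$, because each $n$ there has $O(1)$ factors in $\P$.

Let $\mathcal S$ consist of the bounded functions $F$, supported on balanced $n$ with $0<|n|\leq N^{O(1)}$, that agree on each set $\{|n/x-1|\leq1/L\}$ with a function having $\|\cdot\|_{(s)}\ll1$. This is an algebra, closed under conjugation and under $\Pi^*$. Let $f$ be any function to which we apply $\U$. Lemma \ref{alg}(i) and the partition of unity $\varphi_L$ give
\begin{equation}\label{pair}
|\langle f,F\rangle|\ll_F\U(f)+o(1)\qquad(F\in\mathcal S).
\end{equation}
By Lemma \ref{alg}(ii), the function
\[
f^\sharp(n)=L^D\int\varphi(L(n/x-1))\overline{\D_sf_x(n)}\,d^\times x
\]
belongs to $\mathcal S$; here $\D_s$ is normalized with $H_x$. It satisfies $\langle f,f^\sharp\rangle=\U(f)^{2^s}+o(1)$.

\textbf{Step 2: Dilation invariance.} Let $F\in\mathcal S$ be supported on $|n|\geq LN^c/2$. We claim that
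\begin{equation}\label{normal}
\U(\Pi\Pi^*F)\leq\lambda\,\U(\Pi F)+o(1).
\end{equation}
Fix $x$ within relative distance $O(1/L)$ of a point $pn$ with $F(n)\neq0$ and $p\in\P$. For $y=(n,h)\in\O^{s+1}$ write $y_\omega=n+\omega\cdot h$. For a tuple $\mathbf p=(p_\omega)$ of elements of $\P$, let $\Lambda_{\mathbf p}$ be the $\O$-module of $y$ with $p_\omega\mid y_\omega$ for all $\omega$. On it define
\[
\Phi_{\mathbf p}(y)=\prod_\omega\bigl(\chi(p_\omega)F_{x/p_\omega}\bigr)^\omega(y_\omega/p_\omega).
\]
Then $\|\Phi_{\mathbf p}\|_{(s)}\ll1$. For $p\in\P$, expanding the norms gives the identities
\begin{align*}
\|\Pi F\|_{s,x}^{2^s}&=H_x^{-(s+1)D}\sum_{\mathbf p}\ \sum_{y\in\Lambda_{\mathbf p}}\Phi_{\mathbf p}(y),\\
\|\Pi(F^{[p]})\|_{s,x/p}^{2^s}&=H_x^{-(s+1)D}\sum_{\mathbf p}(\Nm p)^{s+1}\sum_{y\in p\Lambda_{\mathbf p}}\Phi_{\mathbf p}(y).
\end{align*}

All the $\Phi_{\mathbf p}$ are supported in the convex set $\C=\{y\colon|y_\omega/x-1|\leq1/L\text{ for all }\omega\}$, whose inradius is $\gg N^c$. The indices $[\Lambda_{\mathbf p}:p\Lambda_{\mathbf p}]=(\Nm p)^{s+1}$ are pairwise coprime, and $[\O^{s+1}:p\Lambda_{\mathbf p}]\leq N^{(2^s+s+1)\rho}$. So Lemma \ref{sub} applies to every subfamily of these sublattices. It shows that, for each $\mathbf p$ and each fixed $\delta>0$, the two terms indexed by $\mathbf p$ differ by more than $\delta|\C\cap\Lambda_{\mathbf p}|$ for only $O_\delta(1)$ primes $p$.

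Moreover $\sum_{\mathbf p}|\C\cap\Lambda_{\mathbf p}|\ll H_x^{(s+1)D}$, since each $y_\omega$ has $O(1)$ factors in $\P$. Summing over $p$ and integrating over $x$, we obtain
\[
\sum_{p\in\P}\frac1{\Nm p}\bigl|\U(\Pi(F^{[p]}))^{2^s}-\U(\Pi F)^{2^s}\bigr|=o(1).
\]
The triangle inequality now gives \eqref{normal}.

\textbf{Step 3: Proof of \eqref{down}.} In this step we replace $\langle\cdot,\cdot\rangle$ and $\U$ by their limits in $N$. Put $f=\Pi g$, and assume that $\U(\Pi f)=0$. Choose $F_1,F_2,\dots\in\mathcal S$ such that $\|f-F_j\|_2$ tends to the distance from $f$ to $\mathcal S$.

We may assume that the $F_j$ are supported in a single region on which $|n|\geq LN^c/2$, by multiplying them by a smooth cutoff equal to $1$ on the support of $f$. We may also assume that they are bounded uniformly in $j$. Indeed, retracting $F_j$ onto a disc containing the values of $f$ does not increase $|f-F_j|$, and the retraction is a locally uniform limit of polynomials in $z,\overline z$ without constant term.

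As in the construction of an orthogonal projection, $(F_j)$ is a Cauchy sequence, and $|\langle f-F_j,F\rangle|\leq\e_j\|F\|_2$ for all $F\in\mathcal S$, where $\e_j\to0$. The functions $G_j=(\Pi F_j)^\sharp$ are uniformly bounded and have a common region of support. By \eqref{pair}, $\langle\Pi f,G_j\rangle=0$. Therefore
\[
\U(\Pi F_j)^{2^s}=\langle\Pi F_j,G_j\rangle=\langle F_j-f,\Pi^*G_j\rangle\to0.
\]
By \eqref{normal} and \eqref{pair}, $\langle\Pi^*F_j,\Pi^*F_i\rangle=\langle\Pi\Pi^*F_j,F_i\rangle\to0$ as $j\to\infty$, for each $i$. Since $(\Pi^*F_j)$ is Cauchy, it follows that $\|\Pi^*F_j\|_2\to0$. Hence $\langle f,F_j\rangle=\langle g,\Pi^*F_j\rangle\to0$, and so $\|F_j\|_2\to0$. Thus $f$ is orthogonal to $\mathcal S$, and $\U(f)^{2^s}=\langle f,f^\sharp\rangle=0$.
\end{proof}

\section{Proof of the decomposition results}

\subsection{Set up}
Call a function \emph{tame} if it has the form $G(n)=\Gamma(n\bmod q,n)$, where $q\in\mathbb N$ is fixed, $\Gamma$ is bounded on $(\O/q\O)\times\KR^\times$, and $|\Gamma(b,x)-\Gamma(b,y)|\ll|x/y-1|$. A bound on $G$ is understood as a bound on $\Gamma$. If $\alpha$ is a rough coefficient, then
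\[
\alpha\star G(n):=\sum_a\frac{\alpha(a)}{\Nm a}\,\Gamma(a^{-1}n\bmod q,\,n/a)
\]
is also tame. Until Section \ref{end}, $\chi$ is normalized, and $s\geq2$ and $\kappa,\e>0$ are fixed.

\begin{lem}\label{eigen}
Let $\beta$ be a companion of $\chi$ and let $G$ be tame with $|G|\leq2$. Put $G'=\lambda^{-1}(\chi\1_\P)\star G$. Let $x$ lie in a region on which $|x|\geq N^c$. If $\rho$ is small in terms of $s,c,\beta$ and $\lambda\geq1$, then
\[
\beta-G'-\lambda^{-1}\Pi(\beta-G)
\]
has normalized $L^{2^s}$ norm at most $C_s\lambda^{-1/2}$ on each box of side $|x|/\log N$ containing $x$.
\end{lem}

\begin{proof}
Outside a set of density $o(1)$ we have $\Pi\beta(n)=\beta(n)\sum_p\1_{p\mid n}$. On the class $n\equiv b\pmod q$ we have
\[
\Pi G(n)-\lambda G'(n)=\sum_{p\in\P}\chi(p)\Gamma(p^{-1}b,x/p)\Bigl(\1_{p\mid n}-\frac1{\Nm p}\Bigr)+o(1).
\]
Apply Lemma \ref{TK} twice.
\end{proof}

\begin{prop}[Decomposition on average over scales]\label{logavg}
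Let $\beta$ be a companion of $\chi$, and let $\Omega$ be a region on which $|x|\geq LN^c$. There is a tame $G$ with $|G|\leq2$ and $\int_\Omega\|\beta-G\|_{s,x}\,d^\times x\leq\e\log N$.
\end{prop}

\begin{proof}
Choose $\rho$ small. Then choose $\rho'$ so that, by \eqref{basic}, the error in Lemma \ref{eigen} contributes at most $\frac\e2\log N$ to the integral. Let $\Omega'$ be a region on which $|x|\geq LN^{c/2}$, and which contains $n/p$ whenever $p\in\P$ and $|n/x-1|\leq1/L$ for some $x\in\Omega$. Put $u_m=(\beta-\beta^{(m)})\1_{\Omega'}$.

By Lemma \ref{osc} and Proposition \ref{descent}, $\U_{s,L}(\Pi u_m)=o(1)$ whenever $m\to\infty$ with $m\leq\log\log\log N$. Hence, for each fixed $\delta>0$, some fixed $m$ satisfies $\U_{s,L}(\Pi u_m)\leq\delta$. Indeed, otherwise the largest $m\leq\log\log\log N$ violating this bound would tend to infinity. For fixed $m$, the function $\beta^{(m)}$ agrees on $\Omega'$ with a tame function bounded by $2$. Take $\delta$ small and apply Lemma \ref{eigen} to that function.
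\end{proof}

\begin{lem}[Passage to a single scale]\label{transfer}
Let $H=N^\theta$ with $0<\theta<1$ fixed. Let $\beta$ be a companion of $\chi$, and let $\alpha$ be a rough coefficient supported on $|a|\leq HN^{-c}$. There is a tame $G$ with $|G|\leq2$ such that $\|\alpha*(\beta-G)\|_{U^s(y+R_H)}$ has average at most $\e$ over $y\in N\Omega_\kappa$. If also $|a|\geq N^{1+c}/H$ on the support of $\alpha$, then $G$ can be chosen so that this norm is at most $\e$ for every $y\in N\Omega_\kappa$.
\end{lem}

\begin{proof}
Take $L=c'N/H$, with $c'$ so small that $\varphi(L(n/x-1))=1$ on $y+R_H$ whenever $y\in N\Omega_\kappa$ and $|x/y-1|\leq1/(4L)$. Let $\Omega$ be a region containing all the points $x/a$, on which $|x|\geq LN^{c/2}$. Take $G$ from Proposition \ref{logavg} with $\delta$ in place of $\e$, and put $u=\beta-G$. The implied constants below do not depend on $\delta$.

With $\Phi=\D_s((\alpha*u)_x)$, Lemma \ref{alg} gives
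\[
\|\alpha*u\|_{s,x}^{2^s}=H_x^{-D}\sum_a\alpha(a)\sum_bu_{x/a}(b)\Phi(ab)\ll\sum_a\frac{|\alpha(a)|}{\Nm a}\|u\|_{s,x/a}.
\]
Restrict to $y+R_H$, average over the admissible $x$, and substitute $z=x/a$. For some fixed $C\geq1$ we obtain
\[
\|\alpha*u\|_{U^s(y+R_H)}^C\ll\int_\Omega\|u\|_{s,z}\,k_y(z)\,d^\times z+o(1),\qquad k_y(z)=L^D\sum_{|az/y-1|\leq1/L}\frac{|\alpha(a)|}{\Nm a}.
\]
By \eqref{rough}, the average of $k_y(z)$ over $y$ is $O(1/\log N)$. Under the extra hypothesis, $a$ ranges over a set of diameter $\asymp|a|/L\gg N^c$, so \eqref{rough} gives $k_y(z)\ll1/\log N$ for every $y$. In both cases it remains to take $\delta$ small.
\end{proof}

\subsection{Approximation by tame functions}

\begin{prop}\label{tame}
Let $H=N^\theta$ with $0<\theta<1$ fixed.

(i) There is a tame $G$ with $|G|\leq2$ such that $\E_{y\in N\Omega_\kappa}\|\chi-G\|_{U^s(y+R_H)}\leq\e$.

(ii) If $\theta>2/3$, there is a tame $G$ such that $\|\chi\1_{E^c}-G\|_{U^s(y+R_H)}\leq\e$ for every $y\in N\Omega_\kappa$.
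\end{prop}

\begin{proof}
For (i), choose $\P$ with $\rho$ small and $\lambda$ large. Apply Lemma \ref{transfer} with $\alpha=\chi\1_\P$ and $\beta=\chi$, and then apply Lemma \ref{eigen} and \eqref{basic}.

We turn to (ii). Let $B=y+R_H$, and let $h_K$ be the class number. Define the \emph{length} of an ideal $\mathfrak a$ to be $\log\Nm\mathfrak a/(D\log N)$. The points of $B$ have length $1+o(1)$. Fix a small $\eta\leq(3\theta-2)/5$, and then $\eta_1$ much smaller than $\eta^2$.

\textbf{Step 1: Typical elements.} Call $n\in B$ \emph{typical} if the following hold.

(a) All its prime factors have length at most $\theta-3\eta$.

(b) Its prime factors of length less than $\eta_1$ have total length at most $\eta$.

(c) In each ideal class it has a prime factor with length in $[\eta_1,\eta/h_K]$.

(d) No prime factor of length at least $\eta_1$ is repeated, or lies over the same rational prime as another prime factor.

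We claim that all but $O(\eta H^D)$ points of $B\setminus E$ are typical. By \eqref{count}, an ideal $\mathfrak a$ contains $O(H^D/\Nm\mathfrak a+1)$ points of $B$. Summing over the primes with length in $(\theta-3\eta,\theta]$ handles (a). The total length in (b) has mean $O(\eta_1)$, so Markov's inequality handles (b). By Lemma \ref{TK}, (c) fails with frequency $O(1/\log(\eta/\eta_1))$, which is $O(\eta)$ for small $\eta_1$. Finally, the points that satisfy (a) but not (d) number $\ll\sum_\ell(H^D/\ell^2+1)=o(H^D)$, where $\ell$ runs over $[N^{\eta_1},N^{D(\theta-3\eta)}]$.

Every typical $n$ has a principal divisor, composed of primes of length at least $\eta_1$, whose length lies in $[1-\theta+\eta,\theta-2\eta]$. To see this, set aside one prime from each class as in (c). The remaining factors of length at least $\eta_1$ have total length at least $1-2\eta-o(1)$. If one of them has length at least $1-\theta+\eta$, take it. Otherwise multiply them until the length first reaches $1-\theta+\eta$; it is then at most $2(1-\theta+\eta)\leq\theta-3\eta$. In either case, multiply by the prime set aside from the inverse class.

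\textbf{Step 2: Factorization.} Divide the primes with length in $[\eta_1,\theta-3\eta]$ into boundedly many groups. Within a group, the primes lie in one ideal class and their lengths differ by at most $\eta\eta_1/4$. The \emph{type} of an ideal is the vector $t=(t_i)$ counting its prime factors in each group, with multiplicity.

Call $t$ \emph{good} if $\sum t_i\leq2/\eta_1$ and there is $t'\leq t$ such that every product of grouped primes of type $t'$ is principal, with length in $[1-\theta+\eta/2,\theta-\eta]$. By Step 1, typical elements have good type. For each good $t$ choose such a $t'$. Put
\[
\alpha_t(a)=\chi(a)\prod_i\binom{t_i}{t_i'}^{-1}
\]
on the standard generators of these products, and $\alpha_t=0$ elsewhere. Let $\beta_t$ be the restriction of $\chi$ to the elements of type $t-t'$ that satisfy (a). Then $\alpha_t$ is a rough coefficient and $\beta_t$ is a companion of $\chi$.

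The function $\sum_t\alpha_t*\beta_t$ has modulus at most $1$ and vanishes on $E$. By (d), it equals $\chi$ at every typical point. By \eqref{basic}, it is therefore within $O(\eta^{1/2^s})$ of $\chi\1_{E^c}$ in $U^s(B)$.

\textbf{Step 3: Conclusion.} Both hypotheses of Lemma \ref{transfer} hold for $\alpha_t$. So there are tame functions $G_t$, independent of $B$, such that $\alpha_t*(\beta_t-G_t)$ is as small as we wish in $U^s(B)$. Since $H=o(N)$, on each residue class in $B$ modulo the period of $G_t$, the function $\alpha_t*G_t-\alpha_t\star G_t$ is within $o(1)$ of a function of the form in Proposition \ref{typeI}. Its $U^s(B)$ norm is therefore $o(1)$. For small $\eta$, the tame function $G=\sum_t\alpha_t\star G_t$ has the required property.
\end{proof}

\subsection{Proof of Theorems \ref{every} and \ref{almost}}\label{end}

We first prove Theorem \ref{every}(iii). The trivial character is major for $\chi=1$, so this function is normalized by Proposition \ref{unique}. By Proposition \ref{tame}(ii), applied with $\kappa/2$, the function $\1_E$ is within $\e/4$ of a tame $G$ on every box. If $Q$ is a large fixed multiple of the period of $G$, then $|S_QG-G|\leq\e/4$ on $N\Omega_\kappa$. Since $S_Q$ is an average of translations, it follows that $\|\1_E-S_Q\1_E\|_{U^s(B)}\leq3\e/4$.

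An element of size $O(N)$ has at most one prime factor of norm greater than $H^D$. By \eqref{count}, we therefore have on $N\Omega_\kappa$
\[
S_Q\1_E=\sum_{H^D<\Nm\p\leq N^D/\log N}\frac{1+o(1)}{\Nm\p}+O\Bigl(\sum_{N^D/\log N<\Nm\p\ll N^D}\frac1{\Nm\p}\Bigr)=\log\frac1\theta+o(1).
\]
This proves (iii).

Now suppose that one of the remaining assertions fails. Then for each $j$ it fails with $Q=j!$, for some $N\geq Q^3$ and some $\chi\in\mathcal M$. We work along this sequence. If $\chi$ has a major character of unbounded size, let $\psi$ be one; otherwise put $\psi=1$. Then $\|\psi\|\leq N^Q$, and $\chi'=\overline\psi\chi$ is normalized by Proposition \ref{unique}.

For Theorem \ref{every}, put $f=\chi'\1_{E^c}$ and $H_0=N^\theta$. For Theorem \ref{almost}, put $f=\chi'$ and $H_0=N^{\theta/2}$. The operator $S_Q$ averages translations of size $o(N)$, and $S_QG=G+o(1)$ on $N\Omega_\kappa$ for every tame $G$. Since $\e$ and $\kappa$ are arbitrary in Proposition \ref{tame}, we get, for every fixed $s'\geq2$ and $\kappa$,
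\[
\|f-S_Qf\|_{U^{s'}(y+R_{H_0})}=o(1).
\]
This holds for every $y\in N\Omega_\kappa$ in the first case, and on average over $y\in N\Omega_\kappa$ in the second.

By Taylor's theorem, on each of these boxes $\psi$ is within $o(1)$ of a polynomial phase of bounded degree. Take $s'\geq s$ larger than that degree. Then $\chi_u=\psi(f-S_Qf)$ satisfies the same estimate in $U^{s'}$, and hence in $U^s$. This contradicts the failure of Theorem \ref{every}(ii). In the second case, the points of $R_{2N}$ outside $N\Omega_\kappa$ have density tending to $0$ with $\kappa$. So \eqref{mono} gives both estimates of Theorem \ref{almost}.

It remains to check that our $\psi$ equals $1$ in the two cases listed there. If $\chi$ is real, the conjugate of a major character is major, so Proposition \ref{unique} shows that all major characters are bounded.

For the other case, suppose that $\|\psi\|\to\infty$; we show that $\|\chi\|_{U^s(R_N)}=o(1)$. By Proposition \ref{tame}(i) and the argument just given, $\chi$ is arbitrarily close in $U^s(R_N)$ to functions $\psi G$ with $G$ tame. Choose a place $\sigma$ at which $\|\psi\|$ is attained. The $k$-th derivative in $x$ of the phase of $\Delta_{Nh}\psi(Nx)$ has norm
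\[
\gg\|\psi\|\,\Bigl|\sum_\omega(-1)^{|\omega|}\sigma(x+\omega\cdot h)^{-k}\Bigr|.
\]
The sum is a non-zero rational function, and only finitely many $k$ matter. After discarding a set of $(x,h)$ of arbitrarily small measure, we may therefore apply Lemma \ref{vdc}(ii) in $x$, on small cubes and residue classes where $\Delta_{Nh}G$ is nearly constant. This gives $\|\psi G\|_{U^s(R_N)}=o(1)$, and completes the proof. \qed

\end{document}
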